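# A short construction of time-periodic weak solutions for a compressible fluid coupled to a viscoelastic beam

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreml, Mácha, Nečasová and Trifunović proved that a two-dimensional compressible viscous fluid coupled to a viscoelastic beam has a time-periodic weak solution, for every $\gamma>1$ and arbitrarily large periodic forces. Their proof takes four successive limits. We prove the full theorem with two limits, using no penalization, artificial pressure, Bogovskii operator or improved regularity of the beam. The strong convergence of the density is proved in full.

## 1. The theorem and what is new

Fix $L,H,T,m_0,\mu,\zeta>0$ and $\gamma>1$. We build periodicity into the domains:
$$\mathbb T=\mathbb R/T\mathbb Z,\quad \Gamma=\mathbb R/L\mathbb Z,\quad \Omega=\Gamma\times(\mathbb R/2H\mathbb Z),\quad Q=\mathbb T\times\Omega,\quad \Sigma=\mathbb T\times\Gamma .$$
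Points of $\Omega$ are $y=(x,z)$. In a mixed space such as $L^2H^1$, the first factor refers to time. Suprema are essential suprema.

The unknowns are the density $\rho$ and velocity $u$ on $Q$, and the displacement $\eta$ on $\Sigma$. Put
$$p=\rho^\gamma,\qquad P(\rho)=\frac{\rho^\gamma}{\gamma-1},\qquad \mathbb S(X)=\mu(X+X^\top)+(\zeta-\mu)(\operatorname{tr}X)I .$$
Given forces $f$ and $F$, the energy, dissipation and power are
$$E=\int_\Omega\Big(\tfrac12\rho|u|^2+P(\rho)\Big)+\tfrac12\int_\Gamma(\eta_t^2+\eta_{xx}^2),$$
$$D=\int_\Omega\mathbb S(\nabla u):\nabla u+\int_\Gamma\eta_{tx}^2,\qquad W=\int_\Omega\rho u\cdot F+\int_\Gamma f\eta_t .$$
Call a pair $(\varphi,\psi)$ *admissible* if $\varphi\in L^\infty W^{1,\infty}$, $\varphi_t\in L^2L^\infty$, $\psi\in L^\infty H^2\cap H^1H^1$, and
$$\psi(t,0)=0,\qquad \varphi(t,x,\eta(t,x))=\psi(t,x)e_2 .$$

**Theorem.** *Let $f\in L^2(\Sigma)$ and $F\in L^2L^\infty$. There exist*
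$$0\le\rho\in L^\infty L^\gamma,\qquad u\in L^2H^1,\qquad \eta\in W^{1,\infty}L^2\cap L^\infty H^2\cap H^1H^1$$
*with the following properties.*

**(a)** *$\eta(t,0)=0$, $\;u(t,x,\eta(t,x))=\eta_t(t,x)e_2$ in the sense of traces, and $\int_\Omega\rho(t)=m_0$ for a.e. $t$.*

**(b)** *Let $b\in C[0,\infty)$ be bounded with $b(0)=0$, and let $B(\rho)=B(1)+\int_1^\rho b(\tau)\tau^{-2}d\tau$. Then for all $\chi\in C^\infty(Q)$,*
$$\int_Q\rho B(\rho)(\chi_t+u\cdot\nabla\chi)=\int_Q b(\rho)\,\chi\operatorname{div}u .$$

**(c)** *With $A=\rho u\otimes u-\mathbb S(\nabla u)$ and $G=\rho F$, every admissible pair satisfies*
$$\int_Q\big(\rho u\cdot\varphi_t+(A+pI):\nabla\varphi+G\cdot\varphi\big)+\int_\Sigma\big(\eta_t\psi_t-\eta_{xx}\psi_{xx}-\eta_{tx}\psi_x+f\psi\big)=0.\tag{1}$$

**(d)** *$E'+D\le W$ in distributions on $\mathbb T$, and $\sup E+\int_{\mathbb T}D\le C$, where $C$ depends only on the data.*

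This is Theorem 2.1 of [1], where (c) is stated for smooth admissible pairs.

### Previous work

Time-periodic weak solutions for compressible fluids in fixed domains are due to [2, 3]. The initial value problem with an elastic shell was treated in [4], and periodic incompressible interaction problems in [5, 6].

The only proof of the Theorem that I know is in [1]; comparisons refer to its arXiv version. That proof penalizes the kinematic condition and uses Galerkin bases in both time and space. It adds density diffusion and damping, artificial inertia, cubic drag and artificial pressure, and then takes four limits. The energy inequality requires an extra $L^2H^{2+s}$ estimate for the beam. Compactness of the density is taken, twice, from the Lions–Feireisl theory [7, 8]. The more recent constructions [9, 10, 11] for a fluid alone also use an artificial pressure.

### What is new

The contribution is the proof. Its only parameters are a Galerkin order $n$ and one regularization parameter $\varepsilon$.

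1. The Galerkin basis is sheared with the beam, so the coupling is exact from the start. One elementary compactness lemma serves both limits and also gives convergence of the beam energy.
2. Truncating the potential $\Delta^{-1}\operatorname{div}(\rho u)$ allows nonlinear functions of the density to be used while density diffusion is still present. This removes the artificial pressure. The resulting pressure estimate is made once, and gives both the energy bound and equi-integrability.
3. A short commutator estimate shows that, in two dimensions, the limit density is automatically renormalized. Its strong convergence then follows by integrating over one period.

### Borrowed ideas

From [1] I take the strategy of bounding the mean energy sublinearly in its maximum, and the vertical test functions used for the beam and for the pressure near it. The damped continuity equation comes from [2, 3]. Transporting momentum by the full mass flux is as in Brenner's model [12]. Moving Galerkin bases appear in [5, 13].

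The effective viscous flux and the final monotonicity argument are from [7, 8]. The truncation is in the spirit of Boccardo and Murat [14]. Lemma 6 refines the argument of DiPerna and Lions [15]. That nonnegativity can enlarge their range of exponents was shown, for uniqueness, in [16].

## 2. Preliminaries

Norms $\|\cdot\|_q$ are taken over space and time, and $q'$ is the conjugate exponent. Fix
$$s=\frac{2\gamma}{\gamma+1}\in(1,2),\qquad r\in(1,s).$$
Let $\Delta^{-1}$ be the inverse Laplacian on $\Omega$, set to zero on constants, and let $\mathcal R=\nabla^2\Delta^{-1}$. Besides basic functional analysis and linear parabolic theory, we use these classical facts.

* For $1<q<\infty$, the embeddings $H^1\subset L^q\subset H^{-1}$ on $\Omega$ are compact, and $\mathcal R$ is bounded on $L^q$. Also $\nabla\Delta^{-1}:L^1\to L^r$ is bounded.
* The trace theorem on time slices gives $H^1(\Sigma)\subset L^\infty L^q$ for $q<\infty$.
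* *Schaefer's theorem.* A continuous compact map $\mathcal T$ of a Banach space has a fixed point if the solutions of $v=\lambda\mathcal Tv$, $0<\lambda\le1$, form a bounded set.
* *Friedrichs' lemma.* If $\rho\in L^1(Q)$, $v$ is smooth and the subscript $h$ denotes spatial mollification, then $\operatorname{div}(\rho_hv-(\rho v)_h)\to0$ in $L^1(Q)$.

**Coercivity.** On the torus, $\int\mathbb S(\nabla u):\nabla u=\int\mu|\nabla u|^2+\zeta(\operatorname{div}u)^2$. Suppose that $\eta_t(t,0)=0$ and that $u=\eta_te_2$ on some graph over $\Gamma$. Integrating along vertical lines from that graph gives
$$\|u\|_{H^1(\Omega)}^2+\|\eta_t\|_{H^1(\Gamma)}^2\le CD,\tag{2}$$
with $C$ independent of the graph.

**Test functions.** Write $\phi^\eta(t,x,z)=\phi(t,x,z-\eta(t,x))$. This shear preserves Lebesgue measure. For $\eta$ as in the Theorem, the admissible pairs are exactly those with
$$\varphi=\psi e_2+\phi^\eta,$$
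where $\psi$ is as before, and $\phi$ has the regularity required of $\varphi$ and vanishes on $\{z=0\}$. "Testing with $[\phi,\psi]$" means using this pair in (1).

If $\rho u\in L^\infty L^s$ and $A,p,G\in L^1$, it suffices to verify (1) for trigonometric polynomials $\phi,\psi$. Indeed, take Fejér means of general $\phi,\psi$ and subtract their values at $z=0$ and $x=0$, respectively. These polynomials converge uniformly and stay bounded in the norms defining admissibility. Their derivatives therefore converge weakly-$*$, which suffices in (1).

## 3. The Galerkin problem

Let $0<\varepsilon\le1$ and $M=m_0/|\Omega|$. The regularized problem consists of
$$\rho_t+\operatorname{div}j=\varepsilon(M-\rho),\qquad j=\rho u-\varepsilon\nabla\rho,\tag{3}$$
and of (1) with
$$A=u\otimes j-\mathbb S(\nabla u),\qquad G=\rho F+\tfrac\varepsilon2(M-\rho)u.\tag{4}$$
Here $(u\otimes j):\nabla\varphi=\sum_{i,l}u_ij_l\,\partial_l\varphi_i$.

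Let $V_n$ be the space of vector trigonometric polynomials on $\Omega$ of degree at most $n$ that vanish on $\{z=0\}$. Let $Y_n$ be the space of scalar ones on $\Gamma$ that vanish at $x=0$. A *Galerkin solution* consists of
$$0<\rho\in C^1(\mathbb T;C^\infty(\Omega)),\quad w\in H^1(\mathbb T;V_n),\quad \eta\in H^2(\mathbb T;Y_n),\quad u=\eta_te_2+w^\eta,$$
satisfying (3), and satisfying (1), (4) for all $[\phi,\psi]\in H^1(\mathbb T;V_n\times Y_n)$. Property (a) is automatic, since the only periodic solution of $m'=\varepsilon(m_0-m)$ is $m_0$.

Put $\mathcal E=1+\sup E$. We write
$$X\preceq Y\quad\text{if}\quad X\le C_\kappa\,\mathcal E^\kappa\,Y\ \text{ for every }\kappa>0.$$
Unless indicated, constants do not depend on $n$, $\varepsilon$, the solution, or the parameter $k\ge1$ in
$$b_k(\rho)=\frac{\rho}{k+\rho}.$$
By Hölder's inequality, $\|\rho u\|_{L^\infty L^s}\le C\mathcal E$.

**Lemma 1.** *Let $a=\frac{\gamma-1}{\gamma+1}$. Every Galerkin solution satisfies $E'+D\le W$, $\;\mathcal E\le C_\varepsilon$, and*
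$$\|u\|_{L^2H^1}+\|\eta_t\|_{L^2H^1}+\|\eta_x\|_{H^1(\Sigma)}+\|G\|_1+\sqrt\varepsilon\,\|\nabla\sqrt\rho\|_2+\sqrt\varepsilon\,\|\rho^{\gamma/2}\|_{L^2H^1}\preceq1,\tag{5}$$
$$\|A\|_{L^1L^r}+\|\rho u\|_{L^2L^s}\preceq\mathcal E^{1/2},\qquad \varepsilon\|\rho u\|_2^2\preceq\varepsilon^a\mathcal E,\tag{6}$$
$$\mathcal E\le C\Big(1+\int_Qp\Big),\tag{7}$$
$$\int_Qb_k(\rho)\operatorname{div}u\le0,\tag{8}$$
$$\Big|\int_Qb_k(\rho)(\chi_t+u\cdot\nabla\chi)\Big|\preceq k^{-1/2}\big(\|\chi\|_\infty+\sqrt\varepsilon\,\|\nabla\chi\|_2\big)\qquad(\chi\in C^\infty(Q)).\tag{9}$$

*Proof.* **Step 1: dissipation.** Let $\Pi=\int_\Omega(P(\rho)-P(M))$. By convexity,
$$0\le\Pi\le\int_\Omega P'(\rho)(\rho-M).$$
Test with $[w,\eta_t]$ times a function of time, and multiply (3) by $P'(\rho)-\frac12|u|^2$. The terms containing $(M-\rho)|u|^2$ cancel, leaving
$$E'+D+\varepsilon R\le W,\qquad R=\Pi+\gamma\int_\Omega\rho^{\gamma-2}|\nabla\rho|^2.\tag{10}$$
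Interpolating between mass and energy, for each $\kappa>0$ we find $\sigma\in(1,\gamma]$ with
$$\|\rho\|_{L^\infty L^\sigma}\le C\mathcal E^\kappa.\tag{11}$$
By (2) and the Sobolev embedding, $\int|W|\preceq(\int D)^{1/2}$ and $\|\sqrt\rho\,u\|_2^2\preceq\int D$. Integrating (10) over the period therefore gives
$$\int_{\mathbb T}(D+\varepsilon R+|W|)+\|\sqrt\rho\,u\|_2^2\preceq1.$$
It follows that $\|\rho u\|_{L^2L^1}+\|G\|_1\preceq1$ and $\|\rho u\|_{L^2L^s}\preceq\mathcal E^{1/2}$.

**Step 2: the density gradient.** Multiply (3) by $\ell(\rho)=\int_M^\rho b_k'(\tau)\tau^{-1}d\tau$ and integrate:
$$\int_Qb_k(\rho)\operatorname{div}u+\varepsilon\int_Q\frac{b_k'(\rho)}\rho|\nabla\rho|^2=\varepsilon\int_Q\ell(\rho)(M-\rho)\le0.$$
This proves (8). Using it with $k=1$ on $\{\rho\le1\}$, and the bound for $R$ on $\{\rho>1\}$, we get $\varepsilon\|\nabla\sqrt\rho\|_2^2\preceq1$.

Hence $\|j/\sqrt\rho\|_2\preceq1$. Since $u\otimes j=\sqrt\rho\,u\otimes j/\sqrt\rho$, for fixed exponents we have
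$$\|A\|_{L^1L^q}\preceq1+\|\rho\|_{L^\infty L^\sigma}^{1/2}\qquad\Big(1<\sigma\le\gamma,\quad 1<q<\frac{2\sigma}{\sigma+1}\Big).\tag{12}$$
The choice $\sigma=\gamma$, $q=r$ gives the bound for $A$ in (6).

**Step 3: the beam.** Test with $[0,\eta]$. The field $\eta e_2$ is divergence free, so the pressure drops out:
$$\int_\Sigma\eta_{xx}^2=\int_Q(\rho u_2\eta_t+A_{21}\eta_x+G_2\eta)+\int_\Sigma(\eta_t^2+f\eta).$$
Let $N=\|\eta_x\|_{H^1(\Sigma)}$. It controls $\|\eta\|_\infty$ and $\|\eta_x\|_{L^\infty L^{q'}}$ for each $q>1$. Step 1, together with (11) and (12), gives $N^2\preceq1+N$. Thus $N\preceq1$, which completes (5).

By (10), $\sup E\le T^{-1}\int E+\int|W|$. The time integrals of the kinetic and elastic energies are $\preceq1$, so
$$\mathcal E\le C\mathcal E^{1/2}+T^{-1}\int_{\mathbb T}\Pi .$$
This gives (7). Since $\varepsilon\int\Pi\le C\mathcal E^{1/2}$, it also gives $\mathcal E\le C_\varepsilon$.

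**Step 4: the momentum in $L^2$.** Write
$$\rho^2|u|^2=(\rho|u|^2)^{1-a}\rho^{\gamma(1-a)}|u|^{2a}.$$
With $q=3+1/a$, Hölder's inequality and (5) give
$$\|\rho u\|_2^2\le C\mathcal E\Big(\int_{\mathbb T}\|\rho\|_{L^q(\Omega)}^\gamma\Big)^{1-a}\Big(\int_{\mathbb T}\|u\|_{L^q(\Omega)}^2\Big)^a\preceq\varepsilon^{a-1}\mathcal E.$$

**Step 5: transport.** Write $b=b_k(\rho)$. Since $0\le\rho b_k'\le b_k$ and $b_k''\le0$,
$$\begin{aligned}b_t+\operatorname{div}(bu-\varepsilon\nabla b)&=(b-\rho b_k')\operatorname{div}u+\varepsilon b_k'\,(M-\rho)-\varepsilon b_k''|\nabla\rho|^2\\&\ge-b\,(|\operatorname{div}u|+1).\end{aligned}$$
The left side has integral zero over $Q$. Its $L^1$ norm is therefore at most $2\int_Qb(|\operatorname{div}u|+1)$. This is $\preceq k^{-1/2}$, because $\int_\Omega b^2\le\int_\Omega b\le m_0/k$. Also $|\nabla b|\le k^{-1/2}|\nabla\sqrt\rho|$. Multiplying by $\chi$ and integrating by parts gives (9). ∎

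**Lemma 2.** *A Galerkin solution exists for every $n$ and $\varepsilon$.*

*Proof.* Constants in this proof may depend on $n$ and $\varepsilon$. Given $(\tilde w,\tilde\eta)$ in $X=C(\mathbb T;V_n)\times C^1(\mathbb T;Y_n)$, put $\tilde u=\tilde\eta_te_2+\tilde w^{\tilde\eta}$.

*The density.* Consider (3) with $j=\rho\tilde u-\varepsilon\nabla\rho$. The period map of this linear parabolic equation preserves the nonnegative functions of mass $m_0$, and contracts $L^1$ distances by $e^{-\varepsilon T}$. So there is a unique periodic solution $\rho$. By parabolic smoothing, it is bounded in each $C^1(\mathbb T;C^l(\Omega))$ when $(\tilde w,\tilde\eta)$ is bounded. Comparison with a spatially constant subsolution over one period gives
$$\rho\ge\varepsilon MT\exp\big(-\varepsilon T-\|\operatorname{div}\tilde u\|_{L^1L^\infty}\big).\tag{13}$$

*The velocity and the beam.* Keep these $\rho$ and $j$, and solve (1), (4) for $(w,\eta)$ with
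$$u=\eta_te_2+w^{\tilde\eta},\qquad\varphi=\psi e_2+\phi^{\tilde\eta}.$$
This is a linear periodic ODE for $(w,\eta_t,\eta)$, with an $L^2$ source coming from $p$, $\rho F$ and $f$. Its mass matrix represents the form $\int_\Omega\rho|\varphi|^2+\int_\Gamma\psi^2$, so it is $C^1$ in time and positive definite.

Test with $[w,\eta_t]$. The inertial terms cancel by the equation for $\rho$, so (2) bounds $(w,\eta_t)$ in $L^2$ by the source. Testing with $[0,\eta]$ then bounds $\eta$ in $L^2$ by the source. The Fredholm alternative gives a unique periodic solution $(w,\eta)=\mathcal T(\tilde w,\tilde\eta)$.

The ODE bounds this solution in $H^1\times H^2$, uniformly on bounded subsets of $X$. Thus $\mathcal T:X\to X$ is compact. It is continuous by compactness and uniqueness.

*The Schaefer bound.* Suppose $(\tilde w,\tilde\eta)=\lambda(w,\eta)$ with $0<\lambda\le1$. Then $\tilde u=\lambda u$. Using the multiplier $P'(\rho)/\lambda-\frac12|u|^2$, we obtain (10) with $E$ and $R$ replaced by the larger quantities
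$$E+(\lambda^{-1}-1)\Pi\qquad\text{and}\qquad R/\lambda.$$
Steps 1–3 of Lemma 1 apply with these quantities, and with $\Pi/\lambda$ in place of $\Pi$. The only other change is a factor $\lambda\le1$ in front of $\rho u$ in $j$, and in front of $\operatorname{div}u$ in Step 2. Hence $\sup E+\int D\le C$, uniformly in $\lambda$.

This bounds $\eta$ in $C^1(\mathbb T;Y_n)$ and $w$ in $L^2(\mathbb T;V_n)$. Then (13) bounds $\rho$ from below, and the kinetic energy bounds $w$ in $C(\mathbb T;V_n)$. Schaefer's theorem applies. ∎

## 4. One compactness lemma for both limits

An *$\varepsilon$-solution* is a triple in the spaces of the Theorem, together with a number $\mathcal E\ge1+\sup E$, satisfying:

* property (a), equation (3) in distributions, and $E'+D\le W$;
* equations (1), (4) for all admissible pairs;
* estimates (5)–(9), with the constants of Lemma 1.

By mollification, (9) then holds for all bounded $\chi\in W^{1,1}(Q)$ with $\nabla\chi\in L^2$.

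We use the following consequence of Helly's selection theorem and a diagonal argument.

**(H)** *Let $v_n$ be bounded in $L^\infty L^q$, on $\Omega$ or $\Gamma$, with $1<q<\infty$. Suppose that for each $\xi$ in a dense subset of $L^{q'}$, the functions $t\mapsto\int v_n\xi$ are bounded in $BV(\mathbb T)$ for large $n$. Then a subsequence converges weakly in $L^q$ for a.e. $t$.*

By compact embedding and dominated convergence, such a subsequence converges strongly in $L^2H^{-1}$.

**Lemma 3.** *Let $\varepsilon_n\to\varepsilon\ge0$. Let $(\rho_n,u_n,\eta_n)$ be Galerkin solutions of order $n$ with parameter $\varepsilon_n$, or else $\varepsilon_n$-solutions. Assume that $\mathcal E_n$ is bounded. Then, along a subsequence,*
$$u_n\rightharpoonup u\ \text{ in }L^2H^1,\qquad(\rho_n,\rho_nu_n)\to(\rho,\rho u)\ \text{ in }L^2H^{-1},$$
$$\rho_nu_n\otimes u_n\rightharpoonup\rho u\otimes u\ \text{ in }L^2L^r,$$
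$$\eta_n\to\eta\ \text{ in }C(\mathbb T;C^1)\cap L^2H^2,\qquad\partial_t\eta_n\to\eta_t\ \text{ in }L^2L^\infty.$$
*The limit lies in the spaces of the Theorem and satisfies (a) and (3). Suppose in addition that*
$$p_n\to p\ \text{ in }L^1(Q),\qquad\varepsilon_nu_n\otimes\nabla\rho_n\to\varepsilon u\otimes\nabla\rho\ \text{ in distributions},\tag{14}$$
*where the last limit means $0$ if $\varepsilon=0$. Then the limit satisfies (1), (4) for all admissible pairs, and $E'+D\le W$. Moreover, $E_n\to E$ in distributions.*

*Proof.* Extract weak or weak-$*$ limits in the spaces of the Theorem. By Arzelà–Ascoli, $\eta_n\to\eta$ in $C(\mathbb T;C^1)$. Hence $u_n^{-\eta_n}\rightharpoonup u^{-\eta}$ in $L^2H^1$. Taking traces on $\{z=0\}$ gives the coupling in (a); the rest of (a) is immediate.

*The fluid.* By (3), (H) applies to $\rho_n$. Testing with $[\tau(t)\phi(y),0]$, where $\phi\in\bigcup_lV_l$, shows that (H) applies to $(\rho_nu_n)^{-\eta_n}$ with $q=s$. Undoing the uniformly convergent shears, we find that $\rho_nu_n$ converges weakly in $L^s$ for a.e. $t$, and so strongly in $L^2H^{-1}$.

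Pairing with $u_n\rightharpoonup u$ in $L^2H^1$ identifies first the limit of $\rho_nu_n$, and then that of $\rho_nu_n\otimes u_n$. The latter is bounded in $L^2L^r$. Equation (3) passes to the limit.

*The beam velocity.* Testing with $[0,\tau(t)\psi(x)]$, where $\psi\in\bigcup_lY_l$, shows that (H) applies to the total vertical momentum
$$\partial_t\eta_n+\int_{-H}^{H}\rho_nu_n\cdot e_2\,dz.$$
The second term already converges in $L^2H^{-1}$, so the first does too. It is bounded in $L^2H^1$, so by interpolation it converges in $L^2L^\infty$.

*The curvature.* For $m\le n$, testing the $n$th equation with $[0,\eta_n-\eta_m]$ gives
$$\int_\Sigma\partial_x^2\eta_n\,\partial_x^2(\eta_n-\eta_m)\le C\big(\|\eta_n-\eta_m\|_{C(\mathbb T;C^1)}+\|\partial_t(\eta_n-\eta_m)\|_{L^2L^\infty}\big).$$
Let $n\to\infty$ and then $m\to\infty$. We get $\limsup\|\partial_x^2\eta_n\|_2\le\|\eta_{xx}\|_2$, and hence strong convergence.

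*The equations.* Assume (14). Then $A_n$ and $G_n$ converge to $A$ and $G$ in distributions, and they are bounded in $L^1$. For polynomial $[\phi,\psi]$, the fields $\psi e_2+\phi^{\eta_n}$ converge in $C(\mathbb T;C^1)$, and their time derivatives converge in $L^2L^\infty$. So (1) passes to the limit, and it extends to all admissible pairs by Section 2.

Finally, $E_n\to E$ and $W_n\to W$ in distributions, while $\int\tau D$ is weakly lower semicontinuous for $\tau\ge0$. This gives $E'+D\le W$. ∎

**Corollary 4.** *An $\varepsilon$-solution exists for every $\varepsilon\in(0,1]$.*

*Proof.* Apply Lemma 3 to Galerkin solutions with $\varepsilon$ fixed, arranging that $\mathcal E_n\to\mathcal E$. By (5), $\nabla\rho_n=2\sqrt{\rho_n}\,\nabla\sqrt{\rho_n}$ is bounded in $L^2L^s$. Since $W^{1,s}$ embeds compactly in $L^2$, the convergence of $\rho_n$ in $L^2H^{-1}$ improves to convergence in $L^2(Q)$.

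Also $\rho_n^{\gamma/2}$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^4(Q)$. Thus $p_n$ is bounded in $L^2(Q)$, and $p_n\to p$ in $L^1$. The identity
$$u_n\otimes\nabla\rho_n=\nabla(\rho_nu_n)-\rho_n\nabla u_n$$
gives the rest of (14). Estimates (5) and (6) persist by lower semicontinuity. Estimates (7)–(9) persist by the strong convergence of $p_n$ and $b_k(\rho_n)$. ∎

## 5. The pressure estimate

Consider an $\varepsilon$-solution. Let $\theta\in L^\infty W^{1,\infty}$, with $\theta_t\in L^2L^\infty$, vanish on the beam. Then $(\theta\xi,0)$ is admissible for every smooth vector field $\xi$. Hence, in distributions on all of $Q$,
$$\partial_t(\theta\rho u)+\operatorname{div}(\theta A)+\nabla(\theta p)=h,\qquad h=\theta_t\rho u+(A+pI)\nabla\theta+\theta G.$$
Set $\Psi=\Delta^{-1}\operatorname{div}(\theta\rho u)$, and let $\langle\cdot\rangle$ denote the spatial mean. Then
$$\Psi_t+\theta p=g,\qquad g=\langle\theta p\rangle-\mathcal R:(\theta A)+\Delta^{-1}\operatorname{div}h.\tag{15}$$
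In particular $\Psi\in W^{1,1}(Q)$, and $\nabla\Psi\in L^2$ by (6).

We would like to multiply (15) by $b_k(\rho)$ and use (9), but $\Psi$ need not be bounded. We therefore use the truncation
$$[v]_\Lambda=\max(-\Lambda,\min(v,\Lambda)).$$

**Proposition 5.** *All $\varepsilon$-solutions satisfy $\mathcal E\le C$, with $C$ independent of $\varepsilon$. Their pressures are equi-integrable on $Q$.*

*Proof.* For $0<\delta\le\frac12$, choose a smooth $2H$-periodic function $\Theta$ with $0\le\Theta\le1$, $\Theta(0)=0$ and mean $1-\delta$. Put $\theta=\Theta(z-\eta)$.

*Near the beam.* Define the periodic function $Z$ by $Z(0)=0$ and $Z'=\Theta-1+\delta$. Then $\|Z'\|_{L^{r'}}\le C\delta^{1/r'}$. By (5), the field $\varphi=Z(z-\eta)e_2$ satisfies
$$\|\varphi\|_\infty+\|\varphi_t\|_{L^2L^{r'}}+\|\nabla\varphi\|_{L^\infty L^{r'}}\preceq\delta^{1/r'}.$$
Use $(\varphi,0)$ in (1). By (5) and (6), with constants independent of $\delta$,
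$$\Big|\int_Qp\,(\theta-1+\delta)\Big|\preceq\delta^{1/r'}\mathcal E^{1/2}.\tag{16}$$

*Away from the beam.* Here constants may depend on $\delta$. We have $|\theta_t|\le C|\eta_t|$ and $|\nabla\theta|\le C(1+|\eta_x|)$, so
$$\|h\|_1\le C\Big(\|\eta_t\|_{L^2L^\infty}\|\rho u\|_{L^2L^1}+\|A\|_{L^1L^r}\big(1+\|\eta_x\|_{L^\infty L^{r'}}\big)+\mathcal E\big(1+\|\eta_x\|_{L^2L^\infty}\big)+\|G\|_1\Big)\preceq\mathcal E.$$
Also $\|\Psi\|_{L^\infty W^{1,s}}\le C\mathcal E$. Consequently
$$\|g\|_{L^1L^r}+\|u\cdot\nabla\Psi\|_{L^1L^r}+\sqrt\varepsilon\,\|\nabla\Psi\|_2\preceq\mathcal E.\tag{17}$$

Let $\Lambda=k^{1/4}\mathcal E$, $\chi=[\Psi]_\Lambda$ and $b=b_k(\rho)$. Define the multiplier
$$\omega=b\ \text{ on }\{|\Psi|<\Lambda\},\qquad\omega=1\ \text{ elsewhere}.$$
Then $b\le\omega\le1$. Chebyshev's inequality gives $\int_\Omega\omega\le m_0/k+Ck^{-1/4}$, so
$$\|\omega\|_{L^\infty L^{r'}}\le Ck^{-c},\qquad c=\frac1{4r'}.$$
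Moreover $\omega\Psi_t=b\chi_t+(\Psi-\chi)_t$, and the last term has integral zero by periodicity. Multiplying (15) by $\omega$ therefore yields
$$\int_Q\theta p\,\omega=\int_Qg\,\omega+\int_Qb\,u\cdot\nabla\chi-\int_Qb\,(\chi_t+u\cdot\nabla\chi).$$
By (17), the first two terms are $\preceq k^{-c}\mathcal E$. By (9), the third is $\preceq k^{-1/4}\mathcal E$. Since $\omega\ge\frac12$ where $\rho>k$,
$$\int_{\{\rho>k\}}\theta p\preceq k^{-c}\mathcal E.\tag{18}$$

*Conclusion.* Take $\delta=\frac12$ and $k=\mathcal E^{1/(2\gamma)}$. By (7), (16) and (18),
$$\mathcal E\preceq\mathcal E^{1/2}+\mathcal E^{1-c/(2\gamma)}.$$
Choosing $\kappa$ small gives $\mathcal E\le C$. For arbitrary $\delta$ and $k$, (16) and (18) now give
$$\int_{\{\rho>k\}}p\le C\delta^{1/r'}+C_\delta k^{-c}.$$
Taking $\delta$ small and then $k$ large proves equi-integrability. ∎

## 6. Renormalization is automatic in two dimensions

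**Lemma 6.** *Let $0\le\rho\in L^\infty L^\gamma$ and $u\in L^2H^1$ satisfy $\rho_t+\operatorname{div}(\rho u)=0$ in distributions on $Q$. Then (b) holds.*

*Proof.* Choose a mollifier $K$ that is the square of a smooth function supported in the unit disc. Its rescalings satisfy $|\nabla K_h|\le Ch^{-2}K_h^{1/2}$. Put $\rho_h=K_h*\rho$. For $v\in L^2H^1$, define
$$\begin{aligned}r_h[v]&=\operatorname{div}\big(\rho_hv-K_h*(\rho v)\big)\\&=\rho_h\operatorname{div}v+\int\rho(y')\big(v(y)-v(y')\big)\cdot\nabla K_h(y-y')\,dy'.\end{aligned}$$
Write $\operatorname{av}$ for the average over $y'$ in the disc $B_h(y)$. Apply Cauchy–Schwarz with one factor $(\rho K_h)^{1/2}$, and then Hölder's inequality. The last integral is bounded in absolute value by
$$C\rho_h^{1/2}\,(\operatorname{av}\rho^\gamma)^{1/(2\gamma)}\,U_h,\qquad U_h=h^{-1}\big(\operatorname{av}|v(y)-v(y')|^{2\gamma'}\big)^{1/(2\gamma')}.$$
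The two-dimensional Sobolev–Poincaré inequality gives
$$U_h\le h^{-1}|v-\operatorname{av}v|+C(\operatorname{av}|\nabla v|^2)^{1/2}.$$
Hence $\|U_h\|_2\le C\|\nabla v\|_2$, and therefore
$$\big\|(1+\rho_h)^{-1/2}r_h[v]\big\|_1\le C\|\rho\|_\gamma^{1/2}\|\nabla v\|_2.$$
For smooth $v$, the left side tends to zero by Friedrichs' lemma. By linearity and density, it does so for $v=u$.

Now let $b$ be as in (b). Up to a multiple of $\rho$, the function $\rho B(\rho)$ equals
$$\beta(\rho)=-\int_1^\infty b(\tau\rho)\,\tau^{-2}d\tau.$$
We have $|\beta|\le\sup|b|$ and $\rho\beta'-\beta=b$. Suppose first that $b$ vanishes near $0$. Then $\beta\in C^1[0,\infty)$ and $|\beta'(\rho)|\le C/(1+\rho)$. The chain rule gives
$$\partial_t\beta(\rho_h)+\operatorname{div}(\beta(\rho_h)u)+b(\rho_h)\operatorname{div}u=\beta'(\rho_h)\,r_h[u].$$
The right side tends to zero in $L^1$, so (b) follows. A general $b$ is a uniform limit of such functions, and the corresponding $\beta$ converge uniformly. ∎

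## 7. The limit $\varepsilon\to0$

Take $\varepsilon$-solutions along a sequence $\varepsilon\to0$. By Proposition 5, Lemma 3 gives a limit $(\rho,u,\eta)$ satisfying (a) and the continuity equation. Lemma 6 gives (b). By (5),
$$\|\varepsilon u_\varepsilon\otimes\nabla\rho_\varepsilon\|_{L^1L^r}\le C\sqrt\varepsilon.\tag{19}$$
It remains to prove that $p_\varepsilon\to p$ in $L^1(Q)$. Lemma 3 and the uniform bounds then give (c) and (d).

By (9) with $\chi=\tau(t)\xi(y)$, (H) applies to $b_k(\rho_\varepsilon)$. Pass to a subsequence such that, for every integer $k\ge1$,
$$d_\varepsilon:=b_k(\rho_\varepsilon)-\bar b_k\rightharpoonup0\quad\text{in }L^2(\Omega)\text{ for a.e. }t.$$
Since $|d_\varepsilon|\le1$, the same holds in every $L^q(\Omega)$ with $q<\infty$. We may also assume that $p_\varepsilon\rightharpoonup\bar p$ in $L^1(Q)$.

In Steps 1–3, $k$ is fixed. Call a sequence $v_\varepsilon$ *negligible* if $\int_Qd_\varepsilon v_\varepsilon\to0$.

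**Step 1: three kinds of negligible sequences.**

(i) *Sequences tending to zero in $L^1$, or bounded in $L^2H^1$.* This holds because $|d_\varepsilon|\le1$ and $d_\varepsilon\to0$ in $L^2H^{-1}$.

(ii) *$\Delta^{-1}\operatorname{div}$ of a sequence bounded in $L^2L^1$.* Indeed, $\nabla\Delta^{-1}:L^3\to C(\Omega)$ is compact, so $\nabla\Delta^{-1}d_\varepsilon\to0$ in $L^2L^\infty$.

(iii) *The commutator $u_\varepsilon\cdot\mathcal Rm_\varepsilon-\mathcal R:(u_\varepsilon\otimes m_\varepsilon)$, when $m_\varepsilon$ is bounded in $L^\infty L^s$.* Its integral against $d_\varepsilon$ equals $\int_Qu_\varepsilon\cdot c_\varepsilon$, where
$$c_\varepsilon=d_\varepsilon\,\mathcal Rm_\varepsilon-(\mathcal Rd_\varepsilon)\,m_\varepsilon$$
is bounded in $L^\infty L^r$. For a Fourier mode $e$,
$$\int_\Omega e\,c_\varepsilon=\int_\Omega\big(\mathcal R(ed_\varepsilon)-e\,\mathcal Rd_\varepsilon\big)m_\varepsilon.$$
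The symbol $\xi\otimes\xi/|\xi|^2$ changes by $O(1/|\xi|)$ under a fixed shift. So $d\mapsto\mathcal R(ed)-e\mathcal Rd$ is bounded from $L^2$ to $H^1$, and hence compact into $L^{s'}$. It follows that $c_\varepsilon\rightharpoonup0$ in $L^r(\Omega)$ for a.e. $t$. Thus $c_\varepsilon\to0$ in $L^2H^{-1}$, which proves (iii).

**Step 2: the effective viscous flux.** Let $\nu=\mu+\zeta$ and $\mathcal L_\varepsilon=\partial_t+u_\varepsilon\cdot\nabla$. Fix $\theta\in C^\infty(Q)$ vanishing near the graph of $\eta$. Since $\eta_\varepsilon\to\eta$ uniformly, (15) holds with this $\theta$ for small $\varepsilon$. Put $m_\varepsilon=\theta\rho_\varepsilon u_\varepsilon$, so that $\nabla\Psi_\varepsilon=\mathcal Rm_\varepsilon$.

The terms of $g_\varepsilon$ have the following properties.

* The contributions of $\varepsilon u_\varepsilon\otimes\nabla\rho_\varepsilon$ tend to zero in $L^1$, by (19).
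* The rest of $h_\varepsilon$ is bounded in $L^2L^1$, and $\langle\theta p_\varepsilon\rangle$ is bounded.
* Since $\mathcal R:\mathbb S(\nabla(\theta u_\varepsilon))=\nu\operatorname{div}(\theta u_\varepsilon)$, the difference $\mathcal R:(\theta\,\mathbb S(\nabla u_\varepsilon))-\nu\theta\operatorname{div}u_\varepsilon$ is bounded in $L^2H^1$.
* The only remaining term is $-\mathcal R:(u_\varepsilon\otimes m_\varepsilon)$.

Add $u_\varepsilon\cdot\nabla\Psi_\varepsilon$ to both sides of (15). By Step 1,
$$\mathcal L_\varepsilon\Psi_\varepsilon+\theta\,(p_\varepsilon-\nu\operatorname{div}u_\varepsilon)\quad\text{is negligible}.\tag{20}$$

**Step 3: $\mathcal L_\varepsilon\Psi_\varepsilon$ is negligible.** By the list above, $g_\varepsilon$ is bounded in $L^2L^r$ up to a term tending to zero in $L^1$. So $\partial_t\Psi_\varepsilon$ is equi-integrable, by (15) and Proposition 5.

Also, $\nabla\Psi_\varepsilon$ is bounded in $L^\infty L^s$, and $\sqrt\varepsilon\,\|\nabla\Psi_\varepsilon\|_2\to0$ by (6). By Lemma 3, $\Psi_\varepsilon$ converges in $L^2(Q)$. Its limit $\Psi$ therefore lies in $W^{1,1}(Q)\cap L^\infty W^{1,s}$.

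For a fixed smooth $\Phi$, the sequence $\mathcal L_\varepsilon\Phi$ is negligible by (i). Choose space-time mollifications $\Phi_\varepsilon$ of $\Psi$, with radius tending to zero so slowly that $\mathcal L_\varepsilon\Phi_\varepsilon$ is negligible and $\sqrt\varepsilon\,\|\nabla\Phi_\varepsilon\|_2\to0$. Then $\xi_\varepsilon=\Psi_\varepsilon-\Phi_\varepsilon$ satisfies
$$\|\xi_\varepsilon\|_2+\sqrt\varepsilon\,\|\nabla\xi_\varepsilon\|_2\to0,\qquad\mathcal L_\varepsilon\xi_\varepsilon\ \text{ is equi-integrable}.$$

The expression
$$\mathcal L_\varepsilon\xi_\varepsilon=\partial_t\xi_\varepsilon+\operatorname{div}(\xi_\varepsilon u_\varepsilon)-\xi_\varepsilon\operatorname{div}u_\varepsilon$$
tends to zero in distributions, and hence weakly in $L^1$. So $\int_Q\bar b_k\,\mathcal L_\varepsilon\xi_\varepsilon\to0$.

For any $\Lambda>0$, estimate (9) with $\chi=[\xi_\varepsilon]_\Lambda$ gives
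$$\Big|\int_Qb_k(\rho_\varepsilon)\,\mathcal L_\varepsilon\xi_\varepsilon\Big|\le C\Lambda+C\sqrt\varepsilon\,\|\nabla\xi_\varepsilon\|_2+\int_{\{|\xi_\varepsilon|\ge\Lambda\}}|\mathcal L_\varepsilon\xi_\varepsilon|=C\Lambda+o(1).$$
Letting $\Lambda\to0$ shows that $\mathcal L_\varepsilon\xi_\varepsilon$ is negligible. Hence so is $\mathcal L_\varepsilon\Psi_\varepsilon$.

By (20), $\theta(p_\varepsilon-\nu\operatorname{div}u_\varepsilon)$ is negligible. The graph of $\eta$ is a closed null set, so equi-integrability lets us remove $\theta$:
$$\int_Qd_\varepsilon\,(p_\varepsilon-\nu\operatorname{div}u_\varepsilon)\to0.\tag{21}$$

**Step 4: strong convergence.** The function $T_k=kb_k$ is increasing, concave and $1$-Lipschitz. Set
$$v_k=T_k(\rho)-k\bar b_k,\qquad O_k=\limsup_{\varepsilon\to0}\|T_k(\rho_\varepsilon)-T_k(\rho)\|_{\gamma+1}<\infty.$$
Concavity gives $v_k\ge0$, convexity gives $\bar p\ge p$, and weak lower semicontinuity gives $\|v_k\|_{\gamma+1}\le O_k$. Since $\rho-T_k(\rho)=\rho^2/(k+\rho)$, the $L^\gamma$ bound implies
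$$\|\rho-T_k(\rho)\|_1+\sup_\varepsilon\|\rho_\varepsilon-T_k(\rho_\varepsilon)\|_1\to0\qquad(k\to\infty).\tag{22}$$
In particular, $\|v_k\|_1\to0$.

Because $|\rho_\varepsilon-\rho|^\gamma\le|p_\varepsilon-p|$, we have pointwise
$$|T_k(\rho_\varepsilon)-T_k(\rho)|^{\gamma+1}\le(p_\varepsilon-p)\big(T_k(\rho_\varepsilon)-T_k(\rho)\big)=(p_\varepsilon-p)(kd_\varepsilon-v_k).$$
Integrate, and use $\int_Qp\,d_\varepsilon\to0$ and $(\bar p-p)v_k\ge0$. Then apply (21) and (8):
$$O_k^{\gamma+1}\le\limsup_{\varepsilon\to0}k\int_Qp_\varepsilon d_\varepsilon\le-\nu k\int_Q\bar b_k\operatorname{div}u=\nu\int_Qv_k\operatorname{div}u.$$
The last equality holds because (b), with $b=T_k$ and $\chi=1$, gives $\int_QT_k(\rho)\operatorname{div}u=0$.

With $\alpha=(\gamma-1)/(2\gamma)$, interpolation now yields
$$O_k^{\gamma+1}\le C\|v_k\|_2\le C\|v_k\|_1^\alpha\,O_k^{1-\alpha}.$$
Thus $O_k\to0$. By (22), $\rho_\varepsilon\to\rho$ in $L^1(Q)$. The pressures are equi-integrable, so Vitali's theorem gives $p_\varepsilon\to p$ in $L^1(Q)$. This proves the Theorem. ∎

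## References

1. O. Kreml, V. Mácha, Š. Nečasová, S. Trifunović, *On time-periodic solutions to an interaction problem between compressible viscous fluids and viscoelastic beams*, Nonlinearity 38 (2025); arXiv:2307.02687.
2. E. Feireisl, Š. Matušů-Nečasová, H. Petzeltová, I. Straškraba, *On the motion of a viscous compressible fluid driven by a time-periodic external force*, Arch. Ration. Mech. Anal. 149 (1999).
3. E. Feireisl, P. B. Mucha, A. Novotný, M. Pokorný, *Time-periodic solutions to the full Navier–Stokes–Fourier system*, Arch. Ration. Mech. Anal. 204 (2012).
4. D. Breit, S. Schwarzacher, *Compressible fluids interacting with a linear-elastic shell*, Arch. Ration. Mech. Anal. 228 (2018).
5. C. Mîndrilă, S. Schwarzacher, *Time-periodic weak solutions for an incompressible Newtonian fluid interacting with an elastic plate*, arXiv:2111.06239.
6. C. Mîndrilă, *Time-periodic solutions for viscous fluids interacting with nonlinear Koiter plates*, arXiv:2605.19051.
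7. P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models*, Oxford University Press, 1998.
8. E. Feireisl, A. Novotný, H. Petzeltová, *On the existence of globally defined weak solutions to the Navier–Stokes equations*, J. Math. Fluid Mech. 3 (2001).
9. N. Chaudhuri, P. B. Mucha, E. Zatorska, *A new construction of weak solutions to compressible Navier–Stokes equations*, arXiv:2211.12189.
10. C. Yu, *Endpoint compactness and finite-energy weak solutions for the 2D isothermal compressible Navier–Stokes*, arXiv:2610.12387.
11. Y. Liu, P. Zhang, *Compactness from fractional momentum bounds and weak solutions of the compressible Navier–Stokes equations*, arXiv:2611.27830.
12. E. Feireisl, A. Vasseur, *New perspectives in fluid dynamics: mathematical analysis of a model proposed by Howard Brenner*, in New Directions in Mathematical Fluid Mechanics, Birkhäuser, 2010.
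13. D. Lengeler, M. Růžička, *Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell*, Arch. Ration. Mech. Anal. 211 (2014).
14. L. Boccardo, F. Murat, *Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations*, Nonlinear Anal. 19 (1992).
15. R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).
16. E. Bruè, M. Colombo, C. De Lellis, *Positive solutions of transport equations and classical nonuniqueness of characteristic curves*, Arch. Ration. Mech. Anal. 240 (2021).
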